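\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{Recoloring for Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a family of $k$-element sets with no $p$-sunflower has at most $(8p\lceil \log_2 2k\rceil)^k$ members. This contains Rao's form of the theorem of Alweiss, Lovett, Wu and Zhang, as well as its refinement by Bell, Chueluecha and Warnke. The proof recolors part of one set and counts the ways to undo the change.
\end{abstract}

\section{Introduction}

Call $p$ distinct sets a $p$-\emph{sunflower} if every two of them meet in the same set. How many sets of size $k$ does it take to force one? Erd\H{o}s and Rado \cite{ER} proved that more than $k!\,(p-1)^k$ suffice, and conjectured that $C(p)^k$ do. In 2019, Alweiss, Lovett, Wu and Zhang \cite{ALWZ} lowered the bound to $(\log k)^{(1+o(1))k}$ for fixed $p$. Following their work and that of Frankston, Kahn, Narayanan and Park \cite{FKNP}, Rao \cite{Rao20} obtained $(\alpha p\log(pk))^k$ for a universal constant $\alpha$. Bell, Chueluecha and Warnke \cite{BCW} then replaced $\log(pk)$ by $\log k$. A proof of the conjecture itself has recently been announced \cite{OpenAI} (see \cite{KSY}). We have not examined that manuscript, and we neither use it nor compare with it.

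Rao's bound has been reproved several times. Tao \cite{Tao} and Hu \cite{Hu} use entropy, and Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} use a truncated second moment. These proofs resample a set from a conditional distribution and estimate its overlap with the original. The most elementary proofs we know, by Tran and Vu \cite{TV} and by Rao \cite{Rao23,Rao25}, rest on the minimal fragments of Park and Pham \cite{PP}. They fix a size threshold for each round of sampling, set aside the fragments that exceed it, and add up the losses over all sizes and rounds.

Here we give a proof with no resampling, thresholds or losses to track. Its core is a single count followed by Jensen's inequality. Logarithms are to base $2$ throughout.

\begin{theorem}\label{thm:main}
Let $k\ge 1$ and $p\ge 2$. Any family of more than $(8p\lceil\log 2k\rceil)^k$ sets of size $k$ has a $p$-sunflower.
\end{theorem}

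Since $\lceil\log 2k\rceil\le 2\log(pk)$, this gives the main theorem of \cite{Rao20} with $\alpha=16$. It also gives the bound of \cite{BCW}.

The outline of the argument is Rao's. The quantity in Definition \ref{def:d}, and the plan of showing that its mean decays geometrically, come from \cite{Rao20}. Decoding by finding the first set inside a union goes back to \cite{ALWZ} and to Razborov's proof of the switching lemma \cite{Raz}. Adding only a fragment to the random set, rather than a whole member, is the idea of Park and Pham. Our contribution is the choice of fragment in Section \ref{sec:proof}, which joins these ideas. It need not be minimal, and the number of bits needed to name it is at most the previous value of Rao's quantity. This lets us average over all sets at once, whatever the sizes of their fragments.

We may assume that all families are finite and consist of subsets of $[n]$. A non-empty family $\F$ is $r$-\emph{spread}\footnote{The notion comes from Talagrand \cite{Tal} and \cite{ALWZ}. Our two lemmas and their proofs remain valid if members are repeated and counted with multiplicity. A sequence of at least $r^k$ sets that is $r$-spread as defined in \cite{Rao20} is $r$-spread as defined here.} if each set $Z$ lies in at most $r^{-|Z|}|\F|$ of its members. Put $r=8p\lceil\log 2k\rceil$.

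\begin{lemma}\label{lem:disjoint}
An $r$-spread family of non-empty sets of size at most $k$ has $p$ pairwise disjoint members.
\end{lemma}

The theorem follows in the usual way. Given a family $\F$ of more than $r^k$ sets of size $k$, choose $K$ to maximize
\[
r^{|K|}\cdot|\{S\in\F: K\subseteq S\}|.
\]
This exceeds $r^k$ when $K=\emptyset$ and is at most $r^k$ when $|K|\ge k$, so the maximizer has $|K|<k$. By maximality, the non-empty sets $S\setminus K$ with $K\subseteq S\in\F$ form an $r$-spread family. Lemma \ref{lem:disjoint} finds $p$ disjoint sets among them, and putting $K$ back gives a $p$-sunflower.

To prove Lemma \ref{lem:disjoint}, we color the ground set at random and show that a few colors already cover some member of the family.

\section{Random colorings and $r$-spread families}

We measure how close a set $W$ is to containing a member of $\F$ by counting the elements it must borrow from a given member $S$.

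\begin{definition}\label{def:d}
For $S\in\F$ and $W\subseteq[n]$, let
\[
d(S,W)=\min\{\,|A\setminus W| : A\in\F,\ A\subseteq S\cup W\,\}.
\]
\end{definition}

The choice $A=S$ shows that $d(S,W)\le|S|$. Also, $d(S,W)=0$ exactly when $W$ contains a member of $\F$. For a coloring $c:[n]\to[N]$, write $W_j=W_j(c)$ for the set of elements whose color is at most $j$, so that $W_0=\emptyset$. The main lemma rests on the fact that each new color at least halves the mean of $d$.

\begin{lemma}\label{lem:halve}
Let $\F$ be a $4N$-spread family of sets of size at most $k$. Let the coloring $c:[n]\to[N]$ and the member $S\in\F$ be uniformly random and independent. Then for $0\le j\le N$,
\[
\E[d(S,W_j)]\le k/2^j .
\]
Consequently, $W_j$ contains a member of $\F$ with probability at least $1-k/2^j$.
\end{lemma}

We first deduce Lemma \ref{lem:disjoint}, using the device from \cite{BCW} of taking twice as many parts as petals.

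\begin{proof}[Proof of Lemma \ref{lem:disjoint}]
Let $t=\lceil\log 2k\rceil$ and $N=2pt$, so that $r=4N$. Split the $N$ colors into $2p$ groups of $t$. A random coloring then partitions $[n]$ into $2p$ parts, each distributed as $W_t$. By Lemma \ref{lem:halve}, each part contains a member of the family with probability at least $1/2$. So for some coloring at least $p$ of the parts contain members, and these members are disjoint.
\end{proof}

Although Theorem \ref{thm:main} does not need it, Lemma \ref{lem:halve} also yields the estimate for random sets of a fixed size in \cite[Lemma 4]{Rao20}. Given $0<\gamma,\epsilon<1/2$, take $t=\lceil\log(4k/\epsilon)\rceil$ and $N=\lceil 2t/\gamma\rceil$, so that $4N=O(\gamma^{-1}\log(k/\epsilon))$. By Markov's inequality, $|W_t|\le\gamma n$ with probability at least $1/2$. The set $W_t$ is uniform given its size, and $d(S,W)$ cannot increase as $W$ grows. Hence, for a $4N$-spread family, a uniformly random set $W$ of any size at least $\gamma n$ has $\E[d(S,W)]\le 2k/2^t<\epsilon$.

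\section{Proof of Lemma \ref{lem:halve}}\label{sec:proof}

We have $d(S,W_0)\le k$, so it suffices to show that $\E[d(S,W_j)]\le\frac12\E[d(S,W_{j-1})]$ for $1\le j\le N$. We prove this conditioned on any value $U$ of $W_{j-1}$. Thus $(c,S)$ is now uniform in $\C\times\F$, where $\C$ is the set of colorings with $W_{j-1}=U$. Fix a list of the members $A$ of $\F$ along which $|A\setminus U|$ is non-decreasing.

Given $(c,S)$, write $W=W_j(c)$. Let $A$ be the \emph{first} member on the list that is contained in $S\cup W$, and let $T=A\setminus W$. Then $T\subseteq S$, and
\begin{equation}\label{eq:compare}
d(S,W)\le|T|,\qquad |A\setminus U|\le d(S,U).
\end{equation}
The first inequality is immediate from Definition \ref{def:d}. The second holds because a member attaining $d(S,U)$ lies in $S\cup U\subseteq S\cup W$, and so cannot precede $A$.

Now recolor every element of $T$ with color $j$. Since $T$ misses $U$, the new coloring $c'$ is still in $\C$. It has $W_j(c')=T\cup W$, and
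\[
A\subseteq T\cup W\subseteq S\cup W.
\]
So $A$ is also the first member on the list that is contained in $W_j(c')$. In other words, \emph{$c'$ alone determines $A$}. We use this to count the pairs $(c,S)$ that lead to a given $c'$.
\begin{enumerate}
\item The set $T$ is a subset of $A\setminus U$, so there are at most $2^{|A\setminus U|}$ choices for it.
\item Given $T$, there are at most $N^{|T|}$ choices for $c$, which agrees with $c'$ outside $T$. Since $\F$ is $4N$-spread, there are at most $(4N)^{-|T|}|\F|$ choices for $S\supseteq T$. This makes at most $4^{-|T|}|\F|$ pairs.
\end{enumerate}
Give each pair $(c,S)$ the weight $4^{|T|}\,2^{-|A\setminus U|}$. By the count above, the pairs leading to any one $c'\in\C$ have total weight at most $|\F|$. So all $|\C||\F|$ pairs together have weight at most $|\C||\F|$, that is,
\[
\E\big[\,2^{\,2|T|-|A\setminus U|}\,\big]\le 1.
\]
Jensen's inequality gives $2\,\E|T|\le\E|A\setminus U|$. With \eqref{eq:compare}, we conclude that $\E[d(S,W)]\le\frac12\E[d(S,U)]$, as required.

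Finally, if $W_j$ contains no member of $\F$ then $d(S,W_j)\ge1$, so this event has probability at most $\E[d(S,W_j)]\le k/2^j$. \qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BCW} T. Bell, S. Chueluecha and L. Warnke, Note on sunflowers, \emph{Discrete Math.} 344 (2021), 112367.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{Hu} L. Hu, Entropy estimation via two chains: streamlining the proof of the sunflower lemma, \emph{Theory Dish} blog, May 2021.

\bibitem{KSY} G. O. H. Katona, Y. Shubin and Z. Yang, Stability and exact bounds in sum-intersection Erd\H{o}s--Ko--Rado problems, arXiv:2612.10302.

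\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.

\bibitem{OpenAI} OpenAI, An exponential bound for sunflowers, preprint, November 24, 2026, \url{https://github.com/openai/math}.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{Rao20} A. Rao, Coding for sunflowers, \emph{Discrete Analysis} 2020:2, 8 pp.

\bibitem{Rao23} A. Rao, Sunflowers: from soil to oil, \emph{Bull. Amer. Math. Soc.} 60 (2023), 29--38.

\bibitem{Rao25} A. Rao, The story of sunflowers, arXiv:2509.14790.

\bibitem{Raz} A. A. Razborov, Bounded arithmetic and lower bounds in Boolean complexity, in \emph{Feasible Mathematics II}, Birkh\"auser, 1995, 344--386.

\bibitem{Tal} M. Talagrand, Are many small sets explicitly small?, in \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010, 13--36.

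\bibitem{Tao} T. Tao, The sunflower lemma via Shannon entropy, \emph{What's new} blog, July 2020.

\bibitem{TV} P. Tran and V. Vu, A short proof of Kahn--Kalai conjecture, arXiv:2303.02144.

\end{thebibliography}

\end{document}
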